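# Sharp sup-norm bounds for Laplace eigenfunctions on ellipsoids of any dimension and any multiplicities of axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of $L^2$-normalized solutions of $-\Delta\varphi=\lambda^2\varphi$ on an $n$-dimensional ellipsoid is studied for large $\lambda$. For every ellipsoid, the largest sup norms of the separated eigenfunctions are shown to have the exact order $\lambda^{\gamma/2}(\log\lambda)^{-\tau/2}$, where $\gamma$ and $\tau$ are given explicitly by the ordered multiplicities of the axes. When the axes are distinct this order is $\lambda^{n/4}(\log\lambda)^{-1/2}$, which was previously known for $n=2$. The proof uses Liouville–Green estimates that remain uniform as several turning points coalesce with one another and with a pole. It is also shown that almost every ellipsoid with prescribed multiplicities has irreducible eigenspaces. For these ellipsoids the same rate is therefore the exact growth rate of all Laplace eigenfunctions.

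## 1. Introduction

We consider the eigenvalue problem
$$-\Delta\varphi=\lambda^2\varphi,\qquad \|\varphi\|_2=1, \tag{1.1}$$
for the Laplace–Beltrami operator of the ellipsoid
$$E=\Big\{(X_0,\dots,X_r)\in\mathbb R^{m_0}\times\dots\times\mathbb R^{m_r}:\ \sum_{k=0}^r\frac{|X_k|^2}{a_k}=1\Big\},\qquad 0<a_0<\dots<a_r. \tag{1.2}$$
Here $r\ge1$, and the dimension $n=m_0+\dots+m_r-1$ is at least $2$. We call $(m_0,\dots,m_r)$ the *type* of $E$. The point $a_k$ is called *simple* if $m_k=1$ and *multiple* otherwise. The problem is to find how fast $\|\varphi\|_\infty$ can grow as $\lambda\to\infty$.

The answer involves three integers:

- $p$ is the number of multiple points.
- $e$ is the number of indices $i$ with $m_{i-1}=m_i=1$.
- If $p\ge1$, then $\tau$ is the number of maximal runs of consecutive multiple points that contain neither $a_0$ nor $a_r$. If $p=0$, then $\tau=1$.

We shall prove that the growth rate is
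$$\frac{\lambda^{\gamma/2}}{(\log\lambda)^{\tau/2}},\qquad\text{where}\quad \gamma=n-p-\tfrac12e. \tag{1.3}$$
On every ellipsoid, a constant multiple of (1.3) bounds all eigenfunctions obtained by separation of variables, and a sequence of them attains this order (Theorem 4.2). On almost every ellipsoid of each type, the upper bound holds for all solutions of (1.1) (Theorem 5.2). For distinct axes the rate is $\lambda^{n/4}(\log\lambda)^{-1/2}$.

On any closed manifold $\|\varphi\|_\infty=O(\lambda^{(n-1)/2})$ [8]. Ellipsoids have been a standard test case in the study of when this bound can be improved [11, 12]. For the triaxial surface, of type $(1,1,1)$, Toth [13] found eigenfunctions of size $\lambda^{1/2}(\log\lambda)^{-1/2}$ at the umbilics. Sogge, Toth and Zelditch [11] predicted the matching upper bound, and Galkowski and Toth [5, Thm. 2] proved it for separated eigenfunctions. The geodesic beam estimates of Canzani and Galkowski [2] also apply at the umbilics.

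Much less is known for $n\ge3$. Gomes and Zelditch [6] proved that an ellipsoid with at least four distinct axes has no self-focal point, and deduced that $\|\varphi\|_\infty=o(\lambda^{(n-1)/2})$. Power improvements for joint eigenfunctions of integrable systems are given in [5, 17], at points where a nondegeneracy condition holds. General lower bounds arising from singular leaves are given in [14]. We are not aware of an earlier determination of the exponent for an ellipsoid with distinct axes in any dimension $n\ge3$.

The difficulty is one of uniformity. The separated equation has $r+1$ poles, and as many as four turning points can approach one pole at unrelated rates. Bessel function approximations are available when one turning point coalesces with a double pole [1, 3], but they do not cover these configurations. As in [3], we use Liouville–Green (LG) approximations only outside the region of coalescence, and reach that region by a separate argument. In [3] this is done by Cauchy's formula. Here it is done by a real-variable estimate that starts from the point where the solution is largest, so that no comparison equation is needed.

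The remaining sections are arranged in this way. In Section 2 we separate variables and locate all the turning points. In Section 3 we derive the uniform LG estimates. These are combined in Section 4 to give the upper and lower bounds. In Section 5 we prove that the eigenspaces are generically irreducible, apply the bounds to arbitrary eigenfunctions, and give examples.

Throughout, $\lambda$ is large. The constants implied by $\lesssim$, $\gtrsim$ and $O$ depend only on $E$ unless stated otherwise. We write $f\asymp g$ when $f/g$ lies between two positive constants.

## 2. Separated solutions

Write $X_k=\rho_k\omega_k$, with $\rho_k\ge0$ and $\omega_k\in S^{m_k-1}$, where $S^0=\{\pm1\}$. Let
$$I_i=(a_{i-1},a_i),\quad \epsilon_i=(-1)^{r-i},\quad R(x)=\prod_{k=0}^r(x-a_k),\quad U(x)=\prod_{i=1}^r(x-x_i).$$
Jacobi's coordinates $x_i\in I_i$ are defined by the identity
$$1+\sum_{k=0}^r\frac{\rho_k^2}{x-a_k}=\frac{xU(x)}{R(x)}.$$
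Thus $\rho_k^2=a_kU(a_k)/R'(a_k)$, and the metric of $E$ is
$$-\sum_{i=1}^r\frac{x_iU'(x_i)}{4R(x_i)}\,dx_i^2+\sum_{k=0}^r\rho_k^2\,d\omega_k^2 .$$
Note that $U'(x_i)$ has sign $\epsilon_i$, and that $R$ has sign $-\epsilon_i$ on $I_i$. Define
$$\sigma(x)=x^{-1/2}\prod_{k}|x-a_k|^{m_k/2},\qquad h(x)=\frac{x\,\sigma(x)}{|R(x)|},\qquad V=\prod_{i<j}(x_j-x_i). \tag{2.1}$$
The volume element is a constant multiple of $V\prod_i h(x_i)dx_i\prod_k d\omega_k$, and
$$\Delta=-\sum_{i}\frac{4R(x_i)}{x_iU'(x_i)\sigma(x_i)}\,\frac{\partial}{\partial x_i}\,\sigma(x_i)\frac{\partial}{\partial x_i}+\sum_k\frac{\Delta_{S^{m_k-1}}}{\rho_k^2}. \tag{2.2}$$

For $l=(l_0,\dots,l_r)$, let $\mathcal Y_l$ be the tensor product of the spaces of spherical harmonics of degree $l_k$ on $S^{m_k-1}$. When $m_k=1$ we have $l_k\in\{0,1\}$. Put $L_k=l_k(l_k+m_k-2)\ge0$. The $k$th factor has dimension $D_k$, where
$$D_k=1\quad(m_k=1),\qquad D_k\asymp(1+L_k)^{m_k/2-1}\quad(m_k\ge2). \tag{2.3}$$

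Let $\Pi$ be a real polynomial of degree at most $r-1$, and denote the coefficient of $x^{r-1}$ by $\lambda^2$. The separated equation is
$$(\sigma\psi')'+\sigma Q\psi=0,\qquad Q=-\frac{xT}{4R},\qquad T(x)=\Pi(x)+\sum_k\frac{L_kR'(a_k)}{a_k(x-a_k)}. \tag{2.4}$$
On $I_i$ we have $\sigma Q=\frac14\epsilon_ihT$. Suppose that $\psi_i$ solves (2.4) on $I_i$ and that $Y\in\mathcal Y_l$. Then $\varphi=Y\prod_i\psi_i(x_i)$ satisfies $-\Delta\varphi=\lambda^2\varphi$, by (2.2) and the identities
$$\sum_i\frac{\Pi(x_i)}{U'(x_i)}=\lambda^2,\qquad\sum_i\frac1{(x_i-a_k)U'(x_i)}=-\frac1{U(a_k)}.$$
At each endpoint $a_k$ we require $\psi_i$ to be *regular*, that is, equal to $|x-a_k|^{l_k/2}$ times an analytic function.

These conditions define self-adjoint operators in $L^2(I_i,h\,dx)$ that are bounded below and have compact resolvent. The coefficients of $\Pi$ enter as bounded perturbations. The resulting $r$-parameter problem is right definite, because for nonzero $f_i$
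$$\det\Big(\int_{I_i}x^{j-1}|f_i|^2h\,dx\Big)_{i,j}=\int V\prod_i|f_i(x_i)|^2h(x_i)\,dx_i>0 .$$
The oscillation and expansion theorems for such problems [15, Chaps. 3 and 6] give the following; see also [16] for $n=2$.

*For each $l$ and each $N\in\mathbb N_0^r$ there is exactly one $\Pi$ such that, for every $i$, equation (2.4) has a solution $\psi_i$ that is regular at both ends of $I_i$ and has exactly $N_i$ zeros in $I_i$. The space $L^2(E)$ is the orthogonal sum of the spaces of eigenfunctions*
$$\mathcal S(l,N)=\psi_1(x_1)\cdots\psi_r(x_r)\,\mathcal Y_l .$$

The elements of these spaces are the *separated eigenfunctions*. By the addition theorem for spherical harmonics, the quantity to be estimated is
$$\Gamma(l,N):=\max_{0\ne\varphi\in\mathcal S(l,N)}\frac{\|\varphi\|_\infty^2}{\|\varphi\|_2^2}\asymp\frac{\prod_kD_k\,\prod_i\max\psi_i^2}{\int V\prod_i\psi_i(x_i)^2h(x_i)\,dx_i}. \tag{2.5}$$

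Next we locate the turning points. For $\psi=\psi_i$, the function $\sigma\psi\psi'$ vanishes at both ends of $I_i$. Hence
$$(\sigma\psi\psi')'=\sigma\psi'^2-\sigma Q\psi^2,\qquad \int_{I_i}\sigma\psi'^2dx=\int_{I_i}\sigma Q\psi^2dx. \tag{2.6}$$

**Lemma 2.1.** *If $\lambda>0$, there are numbers $a_{i-1}\le\alpha_i<\beta_i\le a_i$ such that*
$$R(x)T(x)=\lambda^2\prod_{i=1}^r(x-\alpha_i)(x-\beta_i). \tag{2.7}$$
*Moreover, $|\psi_i|$ is nondecreasing on $(a_{i-1},\alpha_i)$ and nonincreasing on $(\beta_i,a_i)$.*

*Proof.* The polynomial $RT$ has degree $2r$ and leading coefficient $\lambda^2$. By (2.6), $Q$ is positive at some point of each $I_i$, and there $RT<0$. On the other hand,
$$(RT)(a_k)=L_kR'(a_k)^2/a_k\ge0. \tag{2.8}$$
So the nearest zeros $\alpha_i,\beta_i$ on either side of that point lie in $\overline{I_i}$. If $\beta_i=\alpha_{i+1}$, then $RT$ is negative on both sides of this zero, which is therefore at least double. All $2r$ zeros are now accounted for. The last assertion follows from (2.6), since $Q\le0$ on $I_i\setminus[\alpha_i,\beta_i]$. ∎

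We call $[\alpha_i,\beta_i]$ the *band* of $I_i$. It contains a point where $|\psi_i|$ is largest. From (2.7) and (2.8) we also have $L_k\lesssim\lambda^2$.

## 3. LG estimates

Fix one interval $I=I_i$ and write $\psi=\psi_i$. Let $a=a_k$ be an endpoint of $I$, and put $m=m_k$, $L=L_k$ and $u=|x-a|$. In terms of $u$, write the band as $\alpha\le u\le\beta$, and let $b=\beta-\alpha$.

Let $\tilde\alpha<\tilde\beta$ be the distances from $a$ to the ends of the band in the other interval adjacent to $a$. If there is no such interval, put $\tilde\alpha=\tilde\beta=1$. Define
$$H(u)=\{(u+\tilde\alpha)(u+\tilde\beta)\}^{1/2}.$$
Wherever $x$ is at distance at least $|I|/16$ from the other endpoint of $I$, (2.1) and (2.7) give
$$\sigma\asymp u^{m/2},\qquad h\asymp u^{m/2-1},\qquad Q\asymp\lambda^2\,\frac{(u-\alpha)(\beta-u)H(u)^2}{u^2}. \tag{3.1}$$
Also, by (2.8),
$$L\lesssim\lambda^2\alpha\beta\tilde\alpha\tilde\beta. \tag{3.2}$$

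Select one end of the band, let $t$ be the distance from it, and let $K$ be the part $0\le t\le\frac34b$ of the band. Then $K$ is at distance at least $|I|/8$ from at least one endpoint of $I$. We take $a$ to be the other endpoint, and say that $I$ is *attached* to $a$. On $K$ define
$$W=uQ^{1/2}\asymp\lambda(bt)^{1/2}H(u),\qquad\Phi=tQ^{1/2}=Wt/u. \tag{3.3}$$

On $K$ either $u=\alpha+t$, or else $u=\beta-t\ge\beta/4$. In both cases $t\lesssim u$, and $u$, $t/u$ and $H(u)$ are *almost increasing* in $t$, meaning that $f(t)\lesssim f(t')$ for $t\le t'$. By (3.1),
$$t^{-1/2}\Phi\asymp\lambda b^{1/2}(t/u)H,\qquad t^{1/2}\sigma Q\asymp\lambda^2b\,(t/u)^{3/2}u^{(m-1)/2}H^2 .$$
These two functions are therefore almost increasing as well. Consequently
$$\int_0^t\sigma Q\,dt\lesssim\frac{\sigma\Phi^2}{t},\qquad\int_0^t\frac{\Phi^2}{t}\,dt\lesssim\Phi^2, \tag{3.4}$$
with the right sides evaluated at the upper limit.

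The LG approximation applies where $\Phi$ is bounded below. We express it in terms of
$$\mathcal E=\sigma\,\big(Q^{1/2}\psi^2+Q^{-1/2}\psi'^2\big).$$

**Lemma 3.1.** *Suppose that $0<t_0\le b/2$ and $\Phi(t_0)\ge c>0$. Let $K_0$ be the part $t\ge t_0$ of $K$. Then $\mathcal E\asymp\mathcal E(t_0)$ on $K_0$, and*
$$\int_{K_0}u^j\psi^2h\,dx\asymp\mathcal E(t_0)\int_{K_0}\frac{u^j}{W}\,dx\qquad(j=0,1), \tag{3.5}$$
*with constants depending only on $E$ and $c$.*

*Proof.* Put $A=\sigma Q^{1/2}$, $\xi=\int Q^{1/2}dx$ and $y=A^{1/2}\psi$. Then (2.4) becomes
$$y_{\xi\xi}+(1+F)y=0,\qquad F=-A^{-1/2}(A^{1/2})_{\xi\xi}.$$
Both $\sigma$ and $Q$ are products of powers of linear factors whose zeros lie at distance at least $t/3$ from $x$. Hence $A_\xi/A=O(\Phi^{-1})$ and $F=O(\Phi^{-2})$. On $K_0$ we have $\Phi\gtrsim(t/t_0)^{1/2}$, and so
$$\int_{K_0}|F|\,d\xi\lesssim\int_{K_0}\frac{dt}{t\,\Phi}\lesssim1 .$$
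By Gronwall's inequality, $y^2+y_\xi^2$ varies on $K_0$ by at most a bounded factor. It is comparable to $\mathcal E$, because $y_\xi=A^{1/2}Q^{-1/2}\psi'+O(|y|/\Phi)$.

Now cover $K_0$, with bounded overlap, by subintervals of the form $s\le t\le\frac32s$. On each of them $u$ and $Q$ are comparable to constants, and the $\xi$-length is $\gtrsim1$. Thus on each of them
$$\int y_\xi^2\,d\xi\lesssim\int(y^2+y_{\xi\xi}^2)\,d\xi\lesssim\int y^2d\xi ,$$
and the mean of $y^2$ is comparable to $\mathcal E(t_0)$. Since $\psi^2h\asymp y^2/W$, we obtain (3.5). ∎

The next lemma connects the LG region with the maximum of $|\psi|$, wherever the turning points lie.

**Lemma 3.2.** *Normalize $\psi$ so that $\max|\psi|=\psi(x_*)=1$, with $x_*$ in the band. Let $K$ start from the end of the band nearest to $x_*$. Then there is a point $t_0\in(0,b/2]$ at which $\Phi\gtrsim1$ and $\psi\ge\frac12$.*

*Proof.* Let $t_*\le b/2$ correspond to $x_*$. We have $\sigma\psi'=0$ at $x_*$. This is so even if $x_*$ is an endpoint of $I$, since $\psi$ is then analytic there. Integrating (2.4) twice and using (3.4) gives
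$$|\psi-1|\lesssim\Phi^2\qquad(t_*\le t\le\tfrac34b). \tag{3.6}$$

Let $\Phi_1$ and $\sigma_1$ be the values of $\Phi$ and $\sigma$ at the midpoint of the band. We claim that $\Phi_1\gtrsim1$. Let $B$ be a large constant, and suppose that $\Phi_1$ is sufficiently small in terms of $B$. Since $H(u)\ge u$, we have $\Phi_1\gtrsim\lambda b^2$. So $b$ is small, and (3.1) holds for $u\le\beta+Bb$ with constants independent of $B$.

Apply (3.4) from each end of the band. Then (2.6) yields
$$\int_I\sigma\psi'^2dx+\int_{Q<0}\sigma|Q|\psi^2dx\lesssim S,\qquad S:=\frac{\sigma_1\Phi_1^2}{b}\asymp\lambda^2\beta^{m/2-2}b^3H(\beta)^2. \tag{3.7}$$
Between the midpoint and $u=\beta+Bb$ we have $\sigma\gtrsim\sigma_1$. By (3.7) and the Cauchy–Schwarz inequality, $\psi$ varies there by $O(B^{1/2}\Phi_1)$. Together with (3.6), this gives $\psi\ge\frac12$ on that interval.

For $u=\beta+\theta b$ with $1\le\theta\le B$, we have $\beta\le u\le2\theta\beta$. Hence (3.1) gives $\sigma|Q|\gtrsim\theta^{1/2}S/b$. The left side of (3.7) is then $\gtrsim B^{3/2}S$, which is impossible for large $B$. The claim follows.

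Finally, choose a constant $c>0$ below the lower bound for $\Phi_1$, and so small that $\Phi\le c$ implies $\psi\ge\frac12$ in (3.6). Take $t_0$ to be the least $t\ge t_*$ at which $\Phi\ge c$. Either $t_0=t_*$ or $\Phi(t_0)=c$, and in both cases $\psi\ge\frac12$ there. ∎

For the rest of this section we keep the choices made in Lemma 3.2. Let $u_0$ and $W_0$ be the values of $u$ and $W$ at $t_0$, and put
$$M_j=\int_Ku^j\psi^2h\,dx\quad(j=0,1),\qquad\Theta=\lambda\int_{K_0}\frac{dx}{W}.$$

**Lemma 3.3.** *The following bounds hold:*
$$W_0\gtrsim1,\qquad W_0^4\gtrsim\lambda^2u_0\beta H(u_0)^2\ge\lambda^2u_0^4, \tag{3.8}$$
$$1+L\lesssim\lambda^2u_0\beta H(u_0)^2, \tag{3.9}$$
$$M_0\gtrsim\frac{u_0^{m/2-1}W_0\,\Theta}{\lambda},\qquad M_1\gtrsim\frac{u_0^{m/2-1}W_0\,\beta}{\lambda H(\beta)},\qquad\Theta\gtrsim\frac1{H(\beta)}\gtrsim1, \tag{3.10}$$
$$M_0\gtrsim\{\lambda H(\beta)\}^{-1/2}\quad\text{if } m=1, \tag{3.11}$$
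$$\Theta\gtrsim\log\lambda\quad\text{if } u_0\le\lambda^{-1/4}\text{ and }\tilde\alpha\le\lambda^{-1/4}. \tag{3.12}$$

*Proof.* Since $\Phi(t_0)\gtrsim1$, we have $W_0\gtrsim u_0/t_0\gtrsim1$. Hence by (3.3)
$$W_0^4\gtrsim W_0^2u_0^2/t_0^2\asymp\lambda^2u_0H(u_0)^2\,(bu_0/t_0).$$
Now $bu_0/t_0\gtrsim\max(b,u_0)\ge\beta/2$, and (3.8) follows. Next,
$$1\lesssim W_0^2\lesssim\lambda^2u_0\beta H(u_0)^2 .$$
Together with (3.2) this gives (3.9), since $\alpha\le u_0$ and $\tilde\alpha\tilde\beta\le H(u_0)^2$.

By Lemma 3.2, $\mathcal E(t_0)\gtrsim u_0^{m/2-1}W_0$. For $b/2\le t\le3b/4$ we have $u\asymp\beta$ and $W\asymp\lambda bH(\beta)$. So (3.10) follows from (3.5).

The range $t_0\le t\le\frac32t_0$ shows that $\Theta\gtrsim\lambda t_0/W_0\gtrsim\lambda u_0/W_0^2$. For $m=1$ we thus have both
$$M_0\gtrsim\frac{u_0^{1/2}}{W_0}\qquad\text{and}\qquad M_0\gtrsim\frac{W_0}{\lambda u_0^{1/2}H(\beta)}.$$
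Their geometric mean is (3.11).

Lastly, assume the hypotheses of (3.12). If $\beta\le\lambda^{-1/8}$, then $H(\beta)\lesssim\lambda^{-1/16}$, and (3.10) suffices. Otherwise $u_0<\beta/4$, so $K$ starts at $u=\alpha$. Then $K_0$ contains the range $\lambda^{-1/4}\le u\le\beta/2$, on which $W\lesssim\lambda u$. Integration gives (3.12). ∎

## 4. Main bounds

### 4.1. Upper bound

Apply Lemma 3.2 to every $\psi_i$, and restrict the integral in (2.5) to the product of the resulting intervals $K$. On this set each factor of $V$ is bounded below, with one kind of exception. If $I_k$ and $I_{k+1}$ are both attached to $a_k$, then $x_{k+1}-x_k=u+\tilde u$, where tildes refer to the second of the two intervals. Hence
$$\Gamma(l,N)\lesssim\prod_{k=0}^rB_k, \tag{4.1}$$
where
$$B_k=D_k,\qquad B_k=\frac{D_k}{M_0},\qquad\text{or}\qquad B_k=\frac{D_k}{M_1\tilde M_0+M_0\tilde M_1},$$
according as the number $j_k$ of intervals attached to $a_k$ is $0$, $1$ or $2$. When $j_k=2$ we label the two intervals so that $\beta\ge\tilde\beta$. Then $H(\beta)\asymp\beta$.

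*Multiple points.* We show that
$$B_k\lesssim\lambda^{m_k-2+j_k}\quad(j_k=0,1),\qquad B_k\lesssim\frac{\lambda^{m_k}}{\log\lambda}\quad(j_k=2). \tag{4.2}$$
For $j_k=0$ this follows from (2.3) and $L_k\lesssim\lambda^2$. For $j_k=1$, (3.9) gives $D_k\lesssim(\lambda^2u_0)^{m/2-1}$. So (3.8) and (3.10) give $B_k\lesssim\lambda^{m-1}/(W_0\Theta)\lesssim\lambda^{m-1}$.

Let $j_k=2$. Since $\tilde\alpha\le\tilde u_0$, (3.9) gives $1+L\lesssim\lambda^2u_0(u_0+\tilde u_0)$. The same holds with $u_0$ and $\tilde u_0$ interchanged, and hence $1+L\lesssim\lambda^2u_0\tilde u_0$. From (2.3) and (3.10),
$$B_k\lesssim\frac{\lambda^m}{W_0\tilde W_0\tilde\Theta}.$$
All three factors in the denominator are $\gtrsim1$. If $\max(u_0,\tilde u_0)>\lambda^{-1/4}$, then $W_0\tilde W_0\gtrsim\lambda^{1/4}$ by (3.8). Otherwise $\tilde\Theta\gtrsim\log\lambda$ by (3.12), since $\alpha\le u_0$. This proves (4.2).

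*Simple points.* Here the bound is
$$B_k\lesssim\lambda^{j_k/2}. \tag{4.3}$$
It is trivial for $j_k=0$, and follows from (3.11) for $j_k=1$. For $j_k=2$ put $w=W_0u_0^{-1/2}$. By (3.10) and (3.8),
$$M_1\gtrsim w/\lambda,\qquad w^4\gtrsim\lambda^2\beta(u_0+\tilde\beta). \tag{4.4}$$
Also $\tilde H(\tilde\beta)^2=(\tilde\beta+\alpha)(\tilde\beta+\beta)\le2\beta(u_0+\tilde\beta)$. So (3.11) gives $\tilde M_0\gtrsim1/w$, and $M_1\tilde M_0\gtrsim1/\lambda$, as required.

*The case $p\ge1$.* With sums taken over the multiple points, (1.3) can be written as
$$\gamma=\sum(m_k-2)+r-\tfrac12e. \tag{4.5}$$
Let $e'\ge e$ be the number of intervals attached to simple points. By (4.2) and (4.3), the total power of $\lambda$ in (4.1) is $\gamma-\frac12(e'-e)$. If $e'>e$, we gain a power of $\lambda$.

If $e'=e$, every interval having a multiple endpoint is attached to a multiple point. A run of $s$ points counted by $\tau$ then receives $s+1$ intervals, so one of its points has $j_k=2$. In both cases
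$$\Gamma(l,N)\lesssim\lambda^\gamma(\log\lambda)^{-\tau}. \tag{4.6}$$

*The case $p=0$.* Now $r=n$, and (4.3) gives $\Gamma\lesssim\lambda^{n/2}$. We must gain a logarithm in one of the factors $B_k$.

All $L_k$ vanish, so by (2.8) each of the $r+1$ points $a_k$ is an end of a band. Group the $r$ intervals according to the point to which they are attached. The bands of some group must reach more points $a_k$ than the group has members. There are two possibilities.

(a) *The group is one interval, and its band is the whole interval.* Then $\alpha=0$, $\beta\asymp1$ and $t=u$. By (3.3) and (3.10),
$$M_0\gtrsim H(u_0)\int_{u_0}^{3\beta/4}\frac{du}{u^{1/2}H(u)}.$$
Put $z=u_0+\tilde\alpha$ and $Z=u_0+\tilde\beta$. Then $H(u_0)^2=zZ$, and (3.9) gives $z^2Z\gtrsim\lambda^{-2}$.

If $z\ge\lambda^{-9/10}$, integrate over $s\le u\le\frac32s$, where $s=\max(u_0,\lambda^{-9/10})$. There $H(u)\asymp H(u_0)$, so $M_0\gtrsim\lambda^{-9/20}$.

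If $z<\lambda^{-9/10}$, then $Z\gtrsim\lambda^{-1/5}$, while $z\gtrsim\lambda^{-1}$. Integrate over $z\le u\le cZ$, with $c$ a small constant. There $H(u)^2\lesssim uZ$, so $M_0\gtrsim z^{1/2}\log\lambda$.

In both cases $B_k\lesssim\lambda^{1/2}/\log\lambda$.

(b) *The group has two intervals, whose bands reach all three endpoints.* Then $\beta\asymp\tilde\beta\asymp1$, so (4.4) holds with either labeling. We choose the labeling with $\alpha=0$. Both $K$ and $\tilde K$ start from the band ends nearer to $a_k$, since they avoid the outer endpoints. By (3.10) and (4.4),
$$B_k\lesssim\frac{\lambda^2}{w\tilde w\tilde\Theta},\qquad w,\tilde w\gtrsim\lambda^{1/2}.$$
Moreover $w\asymp\lambda(u_0+\tilde\alpha)^{1/2}$ by (3.3). If $u_0+\tilde\alpha\ge\lambda^{-1/2}$, then $w\gtrsim\lambda^{3/4}$.

Suppose instead that $u_0+\tilde\alpha<\lambda^{-1/2}$. If $\tilde u_0>\lambda^{-1/4}$, then $\tilde b\asymp1$ and $\tilde t_0\asymp\tilde u_0$, so $\tilde w\asymp\lambda\tilde u_0^{1/2}\ge\lambda^{7/8}$. If $\tilde u_0\le\lambda^{-1/4}$, then $\tilde\Theta\gtrsim\log\lambda$ by (3.12).

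In every case $B_k\lesssim\lambda/\log\lambda$. Thus (4.6) holds for all types.

### 4.2. Lower bound

We first choose the endpoint $y_i\in\{a_{i-1},a_i\}$ at which $\psi_i$ is to be large. For each maximal run $a_j,\dots,a_k$ of multiple points, we proceed as follows.

- If $j=0$, put $y_i=a_{i-1}$ for $1\le i\le\min(k+1,r)$.
- If $j>0$ and $k=r$, put $y_i=a_i$ for $j\le i\le r$.
- If $0<j\le k<r$, put $y_j=a_j$, and $y_i=a_{i-1}$ for $j<i\le k+1$.

If $p=0$, put instead $y_1=y_2=a_1$.

The intervals not yet treated have two simple endpoints, and are called *plain*. Fix an index $i_0$ such that $I_{i_0}$ is not plain. For plain $I_i$, put $y_i=a_{i-1}$ if $i<i_0$, and $y_i=a_i$ if $i>i_0$.

Then $y_1\le\dots\le y_r$, with exactly $\tau$ equalities. Two intervals with the same $y_i$ are called *paired*. Intervals that are neither plain nor paired are called *single*.

Next we choose reference turning points $z_1,\dots,z_{r-1}$.

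- If $y_j=y_{j+1}$, or if $I_j$ is plain and $j<i_0$, put $z_j=y_j$.
- If $I_{j+1}$ is plain and $j\ge i_0$, put $z_j=y_{j+1}$.
- Otherwise fix $z_j\in(y_j,y_{j+1})$, different from all the $a_k$.

Put $z_0=-\infty$. If some $a_k$ is simple, let $z_r=\infty$, $l=0$, and
$$T^\circ=\mu^2\prod_{j=1}^{r-1}(x-z_j),$$
where $\mu$ is any large number. If all $a_k$ are multiple, fix $z_r\in I_r$, let $l=(0,\dots,0,l_r)$ with $l_r$ large, and put
$$T^\circ=\frac{\mu^2}{x-a_r}\prod_{j=1}^r(x-z_j).$$
In this case $\mu$ is determined by requiring the residue at $a_r$ to be that in (2.4). So $\mu$ is a constant multiple of $L_r^{1/2}$, and runs through a sequence with bounded gaps.

The construction has the following properties.

1. We have $z_{i-1}\le y_i\le z_i$. Exactly one equality holds if $I_i$ is plain or paired, and none holds if it is single. Hence the zeros of $T^\circ$ are simple.
2. On $I_i$, the function $\epsilon_iT^\circ$ is positive precisely on $J_i=I_i\cap(z_{i-1},z_i)$.
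3. If $I_i$ is plain, then $J_i$ is empty and $T^\circ(y_i)=0$. The point $y_i$ is at a positive distance from every $J_j$ and every other $y_j$.
4. If $I_i$ is not plain, then $J_i$ is nonempty and has $y_i$ as one end. Its other end is either a simple zero of $T^\circ$ inside $I_i$, or an endpoint of $I_i$ at which $T^\circ$ is finite and nonzero.

**Lemma 4.1.** *There is an $N$, with $N_i=0$ for plain $I_i$, such that the function $T$ belonging to $(l,N)$ differs from $T^\circ$ by a polynomial with coefficients $O(\mu)$.*

*Proof.* If $I_i$ is not plain, take any nontrivial real solution of (2.4) with $T^\circ$ in place of $T$, and let $N_i$ be its number of zeros in $I_i$. This number is finite, since the exponents at the endpoints are real. The difference $\delta=T-T^\circ$ is a polynomial of degree at most $r-1$. Let $\|\delta\|$ be the largest modulus of its coefficients. We may assume that $\|\delta\|\ge B\mu$, with $B$ a large constant.

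Suppose that $I_i$ is not plain, and fix $r$ disjoint closed subintervals of $J_i$. One of them, say $J$, is at distance $\gtrsim1$ from all complex zeros of $\delta$. Hence $|\delta|\ge cB\mu$ on $J$, for a constant $c>0$.

On $J$, consider (2.4) with $T^\circ$ or $T^\circ\pm cB\mu$ in place of $T$. By the classical LG approximation [10, Chap. 6], a real solution has $\pi^{-1}\int_JQ^{1/2}dx+O(1)$ zeros there. The error is independent of $B$ once $\mu/B$ is large. So adding or subtracting $cB\mu$ changes the number of zeros by an amount comparable to $B$.

On the rest of $I_i$ we use Sturm's comparison theorem, noting that the reference solution has at most one zero outside $J_i$. If $\epsilon_i\delta>0$ throughout $J_i$, it follows that $\psi_i$ has more than $N_i$ zeros. If $\epsilon_i\delta<0$ throughout $I_i$, it has fewer than $N_i$. Both cases are therefore excluded.

For plain $I_i$ it is also impossible that $\epsilon_i\delta<0$ throughout $I_i$, since $Q$ must be positive somewhere.

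For distinct points $\eta_i\in\overline{I_i}$, Lagrange's formula reads
$$\delta(x)=\sum_ic_i\prod_{j\ne i}(x-\eta_j),\qquad c_i=\frac{\epsilon_i\delta(\eta_i)}{\prod_{j\ne i}|\eta_i-\eta_j|}. \tag{4.7}$$
The sum of the $c_i$ is the coefficient of $x^{r-1}$ in $\delta$. We have shown that points $\eta_i\in I_i$ can be chosen with all $c_i\ge0$. So this coefficient is nonnegative.

Now let $I_i$ be plain. Put $\Lambda=\mu^2+\|\delta\|$ and $s=\epsilon_i\delta(y_i)=\epsilon_iT(y_i)$. If $s>0$, then $\epsilon_iT\ge s/2$ for $|x-y_i|\le cs/\Lambda$, with $c$ a small constant. On the outer half of this interval, $Q\gtrsim\Lambda$ and $\sigma$ is comparable to a constant. Since $\psi_i$ has no zeros, Sturm's theorem gives $\Lambda(s/\Lambda)^2\lesssim1$. Thus in all cases $s\le C\Lambda^{1/2}$.

Apply (4.7) a second time. Take $\eta_i=y_i$ for plain $I_i$, and otherwise take $\eta_i\in J_i$ with $\epsilon_i\delta(\eta_i)\le0$. By property 3, every $c_i$ is at most $C\Lambda^{1/2}$. Their sum is nonnegative, so $|c_i|\lesssim\Lambda^{1/2}$ for all $i$. Therefore $\|\delta\|\lesssim(\mu^2+\|\delta\|)^{1/2}$, which gives $\|\delta\|\lesssim\mu$. ∎

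For this $(l,N)$ we have $\lambda=\mu+O(1)$, and the zeros of $T$ are $z_j'=z_j+O(1/\lambda)$. Since $\epsilon_iT$ is positive somewhere in each $I_i$, a count of sign changes shows that the band of $I_i$ is $\overline{I_i}\cap[z'_{i-1},z'_i]$.

Normalize $\psi=\psi_i$ by $\psi(y_i)=1$. Write $u=|x-y_i|$, and let $m$ be the multiplicity at $y_i$. We shall prove that
$$\int_{I_i}\psi^2h\,dx\lesssim\begin{cases}\lambda^{-1/2}&\text{(plain)},\\ \lambda^{1-m}&\text{(single)},\\ \lambda^{-m/2}\log\lambda&\text{(paired)},\end{cases}\qquad\int_{I_i}u\psi^2h\,dx\lesssim\lambda^{-m/2}\quad\text{(paired)}. \tag{4.8}$$

*Plain intervals.* Here $m=1$, and the band is $0\le u\le\beta$ with $\beta=O(1/\lambda)$. On it $T=O(\lambda)$. Since $\psi$ has no zeros, (2.4) and Lemma 2.1 show that it is nonincreasing in $u$. By (2.6),
$$\int_{Q<0}\sigma|Q|\psi^2dx\le\int_{Q>0}\sigma Q\,dx\lesssim\lambda^{1/2}.$$
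For suitable constants $C$ and $c$, we have $\sigma|Q|\gtrsim\lambda h$ on $C/\lambda\le u\le c$. This range therefore contributes $O(\lambda^{-1/2})$ to (4.8). The range $u\le C/\lambda$ contributes the same amount because $\psi\le1$, and so does the range $u\ge c$ by monotonicity.

*Single and paired intervals, near $y_i$.* Put $u_0=C\lambda^{-2}$ in the single case and $u_0=C\lambda^{-1}$ in the paired case, with $C$ a large constant. For $u\le u_0$ we have $u|Q|\lesssim1/u_0$. The equation
$$\sigma\,\frac{d\psi}{du}=-\int_0^u\sigma Q\psi\,du \tag{4.9}$$
and Gronwall's inequality then give $|\psi|+u_0|\psi'|\lesssim1$ there. This range contributes $O(u_0^{m/2})$ to the integrals in (4.8).

At $u_0$ we have $Q\asymp u_0^{-2}$ and $\Phi\asymp1$. So the value $\mathcal E_0$ of $\mathcal E$ at this point satisfies
$$\mathcal E_0\lesssim u_0^{m/2-1}.$$
Apply Lemma 3.1, starting from the end of the band near $y_i$. On $K_0$ we have $W\asymp\lambda u^{1/2}$ in the single case and $W\asymp\lambda u$ in the paired case. Hence (3.5) gives the bounds (4.8) for the contribution of $K_0$.

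*Single and paired intervals, away from $y_i$.* It remains to show that the rest of $I_i$ contributes $O(\mathcal E_0/\lambda)$. Apply Lemma 3.1 from the other end of the band. Take $t_0=c\lambda^{-2}$, with $c$ small, if that end is an endpoint of $I_i$. Take $t_0=\lambda^{-2/3}$ if it is an interior turning point.

The two LG regions overlap, so $\mathcal E\asymp\mathcal E_0$ in the new one. By property 4 we have $W\asymp\lambda t^{1/2}$ there, and this region contributes $O(\mathcal E_0/\lambda)$.

At an endpoint, the analogue of (4.9) shows that $\psi$ varies by at most a factor $2$ for $t\le t_0$. That range contributes $O(\mathcal E_0t_0)$.

At a turning point, $|Q|\lesssim t_0^{-2}$ within distance $t_0$ on either side. So $\psi^2+t_0^2\psi'^2\lesssim\mathcal E_0t_0$ there. Integrating the first identity in (2.6) over the part of $I_i$ beyond the turning point gives $\int\sigma|Q|\psi^2dx\lesssim\mathcal E_0$ on that part. From distance $t_0$ up to a fixed distance we have $\sigma|Q|\gtrsim\lambda^{4/3}h$, and $|\psi|$ is monotone beyond the turning point. The contribution is therefore $O(\mathcal E_0\lambda^{-4/3})$. This completes the proof of (4.8).

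Now $V$ is at most a constant times the product of $u+\tilde u$ over the $\tau$ pairs. By (2.5) and (4.8), a lower bound for $\Gamma(l,N)$ is obtained by multiplying $\prod_kD_k$ by

- $\lambda^{1/2}$ for each plain interval,
- $\lambda^{m-1}$ for each single interval,
- $\lambda^m/\log\lambda$ for each pair.

We add up the exponents, with sums taken over the multiple points. If $p=0$, the total is $1+\frac12(n-2)=\gamma$. If $1\le p\le r$, each multiple point carries one single interval or one pair, and $r=p+\tau+e$. The total is $\sum(m_k-1)+\tau+\frac12e$, which equals $\gamma$ by (4.5). If $p=r+1$, then $D_r\asymp\lambda^{m_r-2}$, and the total is $\sum_{k<r}(m_k-1)+m_r-2=\gamma$.

We collect the conclusions of this section in the following theorem.

**Theorem 4.2.** *Let $E$ be any ellipsoid (1.2), and let $\gamma$ and $\tau$ be as in (1.3). There is a constant $C>0$, depending only on $E$, with the following properties.*

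*(i) Every separated eigenfunction with $\lambda\ge2$ satisfies*
$$\|\varphi\|_\infty\le C\,\frac{\lambda^{\gamma/2}}{(\log\lambda)^{\tau/2}}\,\|\varphi\|_2. \tag{4.10}$$

*(ii) For every sufficiently large $\mu$ there is a nonzero separated eigenfunction with $|\lambda-\mu|\le C$ and*
$$\|\varphi\|_\infty\ge\frac1C\,\frac{\lambda^{\gamma/2}}{(\log\lambda)^{\tau/2}}\,\|\varphi\|_2 .$$

## 5. Generic ellipsoids

An eigenspace of $\Delta$ may be the sum of several spaces $\mathcal S(l,N)$. We now show that this is exceptional. The group $G=\prod_kO(m_k)$ acts on $E$ by isometries. Each $\mathcal S(l,N)$ is isomorphic to $\mathcal Y_l$, and the modules $\mathcal Y_l$ are irreducible and pairwise inequivalent.

We follow analytic eigenvalue branches to symmetric and degenerate shapes. Hillairet and Judge [7] used this method for the Dirichlet problem in ellipses and solid ellipsoids. For triaxial surfaces close to the sphere, simplicity of the first sixteen eigenvalues is shown in [4].

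**Theorem 5.1.** *Fix a type with $n\ge2$. For all $(a_0,\dots,a_r)$ in a dense $G_\delta$ set of full measure, every eigenspace of $\Delta$ on $E$ is an irreducible $G$-module. In particular, almost every ellipsoid with distinct axes has simple spectrum.*

*Proof.* We allow $a=(a_0,\dots,a_r)$ to range over all of $(0,\infty)^{r+1}$. The scaling $X_k\mapsto a_k^{1/2}X_k$ gives an analytic family of $G$-invariant metrics on the unit sphere. Call $a$ *good* if all its eigenspaces are irreducible under $G$. Equivalently, the eigenvalues of $-\Delta$ on the multiplicity spaces of the various $\mathcal Y_l$ are all distinct. These are countably many open conditions, so the good set is a $G_\delta$.

Along an analytic curve $a(t)$, the eigenvalues on each multiplicity space can be arranged in analytic branches [9, Chap. VII]. If no two branches are identical, then all but countably many points of the curve are good. This applies in particular to every line through a good point. By polar coordinates, it therefore suffices to find one good point. We do this by induction on $r$, with $n$ fixed.

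Let $r=1$. Put $\rho_0=a_0^{1/2}\cos\theta$ and $\rho_1=a_1^{1/2}\sin\theta$. For each $l$ we obtain a Sturm–Liouville problem on $(0,\pi/2)$, with simple eigenvalues $\Lambda_{l,N}$. Its quadratic form is
$$\int\Big\{\frac{\psi_\theta^2}{g^2}+\Big(\frac{L_0}{a_0\cos^2\theta}+\frac{L_1}{a_1\sin^2\theta}\Big)\psi^2\Big\}\,d\nu$$
in $L^2(d\nu)$, where
$$g^2=a_0\sin^2\theta+a_1\cos^2\theta,\qquad d\nu=g\cos^{m_0-1}\theta\,\sin^{m_1-1}\theta\,d\theta .$$

Take the curve $a=(t,1)$. Clearly $t\Lambda_{l,N}\ge L_0$. Fixed test functions compactly supported in $(0,\eta)$ give
$$\limsup_{t\to0}t\Lambda_{l,N}\le L_0/\cos^2\eta$$
for every small $\eta>0$. Hence $t\Lambda_{l,N}\to L_0$ as $t\to0$. By symmetry and scaling, $\Lambda_{l,N}\to L_1$ as $t\to\infty$. At $t=1$ the metric is round, and $\Lambda_{l,N}=j(j+n-1)$ with $j=l_0+l_1+2N$.

Thus the branch determines $L_0$, $L_1$ and $j$. When $m_k\ge2$, the number $L_k$ determines $l_k$. Since $n\ge2$, at most one $m_k$ equals $1$, and the corresponding $l_k\in\{0,1\}$ is then determined by the parity of $j$. So the branches are distinct, and a good point exists.

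Now let $r\ge2$. For each of the three pairs $\{j,k\}\subset\{0,1,2\}$, merge $\mathbb R^{m_j}$ and $\mathbb R^{m_k}$ into one factor. The induction hypothesis gives a point with $a_j=a_k$ at which all eigenspaces are irreducible under the larger group, in which $O(m_j+m_k)$ replaces $O(m_j)\times O(m_k)$.

The spherical harmonics of a given degree on $S^{m_j+m_k-1}$ contain each irreducible representation of $O(m_j)\times O(m_k)$ at most once. So each eigenspace at this point contains any given $\mathcal Y_l$ at most once. Moreover, all its constituents have the same $l_i$ for $i\ne j,k$.

Take an analytic curve through these three points, for instance by quadratic interpolation of the numbers $\log a_i$. Suppose that two of its branches, belonging to $l$ and $l'$, are identical. They lie in a common eigenspace at each of the three points. Every index $i$ is omitted by at least one of the pairs, so $l=l'$. But then $\mathcal Y_l$ occurs twice in one of those eigenspaces, which is a contradiction. Hence the curve contains a good point. ∎

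For a good ellipsoid each eigenspace is a single $\mathcal S(l,N)$, so every eigenfunction is separated. Theorems 4.2 and 5.1 therefore give the following.

**Theorem 5.2.** *For almost every ellipsoid of any given type with $n\ge2$, the bound (4.10) holds for all Laplace eigenfunctions with $\lambda\ge2$. Moreover,*
$$0<\limsup_{\lambda\to\infty}\ \frac{(\log\lambda)^{\tau/2}}{\lambda^{\gamma/2}}\,\max_\varphi\|\varphi\|_\infty<\infty,$$
*where $\lambda^2$ runs through the spectrum and the maximum is over all solutions of (1.1). The first inequality holds for every ellipsoid of that type.*

On the exceptional ellipsoids, Theorem 4.2 and the Cauchy–Schwarz inequality give (4.10) with an extra factor $\nu^{1/2}$, where $\nu$ is the number of spaces $\mathcal S(l,N)$ in the eigenspace. We do not estimate this number.

### 5.1. Examples

The table lists the rate (1.3) for several types. Reversing a type does not change its rate.

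| Type | Dimension | Growth rate of $\lVert\varphi\rVert_\infty$ |
|---|---|---|
| $(n,1)$ | $n$ | $\lambda^{(n-1)/2}$ |
| $(1,n-1,1)$ | $n$ | $\lambda^{(n-1)/2}(\log\lambda)^{-1/2}$ |
| $(m_0,m_1)$ with $m_0,m_1\ge2$ | $n$ | $\lambda^{(n-2)/2}$ |
| $(1,\dots,1)$ | $n$ | $\lambda^{n/4}(\log\lambda)^{-1/2}$ |
| $(2,1,1)$ | $3$ | $\lambda^{3/4}$ |
| $(2,1,1,1)$ | $4$ | $\lambda$ |
| $(1,2,1,1)$ | $4$ | $\lambda^{5/4}(\log\lambda)^{-1/2}$ |
| $(1,2,1,2,1)$ | $6$ | $\lambda^{2}(\log\lambda)^{-1}$ |

The first row is the familiar growth of zonal eigenfunctions. For $n=2$ the second row is the result of [5, 13]. By (1.3), these two rows are the only cases with $\gamma=n-1$. Every other type improves on the general bound $\lambda^{(n-1)/2}$ by a factor of at least $\lambda^{1/4}$. The two four-dimensional examples show that the rate depends on the order of the multiplicities as well as on the symmetry group.

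## References

[1] W. G. C. Boyd and T. M. Dunster, *Uniform asymptotic solutions of a class of second-order linear differential equations having a turning point and a regular singularity, with an application to Legendre functions*, SIAM J. Math. Anal., 17 (1986), pp. 422–450.

[2] Y. Canzani and J. Galkowski, *Eigenfunction concentration via geodesic beams*, J. Reine Angew. Math., 775 (2021), pp. 197–257.

[3] T. M. Dunster, *Asymptotic expansions for solutions of differential equations having a coalescing turning point and double pole, with an application to Legendre functions*, arXiv:2510.24104, 2025.

[4] S. Eswarathasan and T. Kolokolnikov, *Laplace–Beltrami spectrum of ellipsoids that are close to spheres and analytic perturbation theory*, arXiv:2102.03579, 2021.

[5] J. Galkowski and J. A. Toth, *Pointwise bounds for joint eigenfunctions of quantum completely integrable systems*, Comm. Math. Phys., 375 (2020), pp. 915–947.

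[6] S. Gomes and S. Zelditch, *Self-focal points of ellipsoids of dimension $\ge3$*, arXiv:2010.09153, 2020.

[7] L. Hillairet and C. M. Judge, *Generic simplicity of ellipses*, arXiv:2403.07377, 2024.

[8] L. Hörmander, *The spectral function of an elliptic operator*, Acta Math., 121 (1968), pp. 193–218.

[9] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, Berlin, 1976.

[10] F. W. J. Olver, *Asymptotics and Special Functions*, A K Peters, Wellesley, MA, 1997.

[11] C. D. Sogge, J. A. Toth, and S. Zelditch, *About the blowup of quasimodes on Riemannian manifolds*, J. Geom. Anal., 21 (2011), pp. 150–173.

[12] C. D. Sogge and S. Zelditch, *Riemannian manifolds with maximal eigenfunction growth*, Duke Math. J., 114 (2002), pp. 387–437.

[13] J. A. Toth, *Eigenfunction localization in the quantized rigid body*, J. Differential Geom., 43 (1996), pp. 844–858.

[14] J. A. Toth and S. Zelditch, *$L^p$ norms of eigenfunctions in the completely integrable case*, Ann. Henri Poincaré, 4 (2003), pp. 343–368.

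[15] H. Volkmer, *Multiparameter Eigenvalue Problems and Expansion Theorems*, Lecture Notes in Math. 1356, Springer, Berlin, 1988.

[16] H. Volkmer, *The Laplace–Beltrami operator on the surface of the ellipsoid*, arXiv:2312.01620, 2023.

[17] X. Wu and X. Xiao, *Trace estimates and improved pointwise bounds for joint eigenfunctions*, arXiv:2604.22197, 2026.
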